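# The equality $I^2=QI$ in unmixed rings and Buchsbaum rings with small multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be a parameter ideal of a Noetherian local ring $(A,\mathfrak m)$ and let $I=Q:\mathfrak m$. We prove that $I^2=QI$ if $A$ has multiplicity two and is either unmixed or Buchsbaum, and also if $A$ has multiplicity three and is both. Examples show that these hypotheses cannot be dropped. For Buchsbaum rings of any dimension and any multiplicity at least two, we give a sharp bound for the reduction number of $I$, and a bound depending only on the multiplicity.

## 1. Introduction.

Throughout, $(A,\mathfrak m,k)$ is a Noetherian local ring of dimension $d\ge1$ and multiplicity $\mathrm e(A)\geq 2$, $Q$ is a parameter ideal, and $I=Q:\mathfrak m$. We study the reduction number
$$\mathrm r_Q(I)=\min\{n\ge 0\mid I^{n+1}=QI^n\},$$
and above all the equality $I^2=QI$.

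By the work of Corso, Huneke, Polini, and Vasconcelos [CHV, CP, CPV], this equality holds when $A$ is Cohen–Macaulay. Goto and Sakurai showed that it can fail in Buchsbaum rings [GSa1], but that it holds if $A$ is Buchsbaum with $\mathrm e(A)=2$ and $\operatorname{depth}A>0$ [GSa2, Theorem (1.1)]. (Their proceedings article [GSa3] on this problem was not available to us.) Outside the Buchsbaum class, the general results that we know concern special parameter ideals; see [GSa1, Theorem (2.1)] and [CT].

Recall that $A$ is *unmixed* if $\dim\widehat A/\mathfrak p=d$ for all $\mathfrak p\in\operatorname{Ass}\widehat A$. A Buchsbaum ring is unmixed exactly when its depth is positive. The theorem of [GSa2] thus assumes that $A$ is both Buchsbaum and unmixed. Our main result says that either hypothesis suffices alone, and that together they also cover multiplicity three.

**Theorem (1.1).** *In each of the following cases, $I^2=QI$ for every parameter ideal $Q$ of $A$.*

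1. *$\mathrm e(A)=2$ and $A$ is unmixed.*
2. *$\mathrm e(A)=2$ and $A$ is Buchsbaum.*
3. *$\mathrm e(A)=3$ and $A$ is unmixed and Buchsbaum.*

There is no restriction on the characteristic, and in (1) the local cohomology modules of $A$ below the top one need not have finite length.

For arbitrary multiplicity, [GSa1, Theorem (4.1)] estimates $\mathrm r_Q(I)$ in Buchsbaum rings of dimension one, and the introduction of that paper leaves open whether uniform bounds exist in higher dimension. Our second theorem provides them. Let $\mathrm s(A)$ be the number of generators of the canonical module of $\widehat A$, and let $\mathrm r(A)=\sup_Q\ell_A((Q:\mathfrak m)/Q)$.

**Theorem (1.2).** *Let $A$ be Buchsbaum and put $e=\mathrm e(A)$. The following hold for every parameter ideal $Q$.*

1. *$\mathrm r_Q(I)\le\min\{\mathrm s(A),\ \mathrm r(A)-\ell_A(I/Q)+1\}$.*
2. *$\mathrm r_Q(I)\le e-1$ if $\mathrm H^i_{\mathfrak m}(A)=0$ for $2\le i<d$. This condition is automatic when $d\le2$ or $e<d$.*
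3. *$\mathrm r_Q(I)\le\binom e2+1$.*

The case $\ell_A(I/Q)=\mathrm r(A)$ of (1) is [GSa1, Theorem (3.9)].

Two questions remain unsettled. We do not know whether $\mathrm r_Q(I)\le e-1$ holds in every Buchsbaum ring. Nor do we know whether Theorem (1.1)(3) extends to multiplicities $4$ and $5$; it fails for multiplicity $6$ by [GSa2, Section 4].

Section 2 contains three lemmas. Section 3 treats unmixed rings, and Section 4 treats Buchsbaum rings. In Section 5 we show that the bounds (1) and (2) of Theorem (1.2) are attained for all $d\geq 1$ and $e\ge3$. We also show that in multiplicity two one cannot drop both hypotheses of Theorem (1.1), and that in multiplicity three one cannot drop either.

## 2. Preliminaries.

The hypotheses and invariants of both theorems are preserved on passing to the completion of $A[X]_{\mathfrak mA[X]}$. In Sections 2–4 we therefore assume that $A$ is complete and $k$ is infinite. We fix a minimal reduction $\mathfrak q=(u_1,\dots,u_d)$ of $\mathfrak m$, and write $Q=(a_1,\dots,a_d)$ and $Q_i=(a_j\mid j\ne i)$. Since $\mathrm e(A)\ge2$, we have $I\subseteq\mathfrak m$ and, by [GSa1, Proposition (2.3)],
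$$\mathfrak mI=\mathfrak mQ.\tag{2.1}$$

The first lemma is essentially due to Kinoshita, Nishida, Sakata, and Shinya [KNSS], who state it for $J^2=QJ$ and build on an argument of Rossi.

**Lemma (2.2).** *Let $J\supseteq I$ be an ideal with $IJ=QJ$. If $J/I$ is generated by $c$ elements, then $\mathrm r_Q(I)\le c+1$.*

*Proof.* We may assume $c\ge1$. Write $J=I+(y_1,\dots,y_c)$ and let $x_1,\dots,x_c\in I$. Choose $q_{ij}\in Q$ with $x_iy_i\equiv\sum_jq_{ij}y_j \pmod{QI}$, and put $\Delta=\det(x_i\delta_{ij}-q_{ij})$. Cramer's rule gives $\Delta y_j\in QI^c$, so $\Delta J\subseteq I^{c+1}$. Hence $\Delta I^2\subseteq\Delta QJ\subseteq QI^{c+1}$. Since $\Delta\equiv x_1\cdots x_c\pmod{QI^{c-1}}$, we obtain $I^{c+2}=QI^{c+1}$. ∎

Taking $J=\mathfrak m$ already gives the uniform bound $\mathrm r_Q(I)\le\mu_A(\mathfrak m)+1$, with no Buchsbaum hypothesis.

**Lemma (2.3).** *Let $\mathfrak c$ be an ideal with $\mathfrak c\,(Q_i:a_i)\subseteq Q$ for all $i$. Then $(I\cap\mathfrak c\mathfrak m)I\subseteq QI$.*

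*Proof.* Let $x\in I$ and $y=\sum_jc_jb_j\in I$, where $c_j\in\mathfrak c$ and $b_j\in\mathfrak m$. For each $b\in\mathfrak m$ use (2.1) to write $bx=\sum_ia_i\varphi_i(b)$ with $\varphi_i(b)\in\mathfrak m$. The two resulting expressions for $bb_jx$ show that $b\varphi_i(b_j)-b_j\varphi_i(b)\in Q_i:a_i$.

Put $z_i=\sum_jc_j\varphi_i(b_j)$. Then $xy=\sum_i a_iz_i$, and $bz_i\equiv y\varphi_i(b)\equiv0\pmod Q$ for all $b\in\mathfrak m$. Thus $z_i\in I$. ∎

Let $\underline a$ and $\underline u$ be regular sequences of length $d$ in a Noetherian ring $B$, viewed as columns, and suppose that $\underline a=P\underline u$ for a square matrix $P$. We shall use the classical formula (see [BH, Section 2.3])
$$(\underline a):(\underline u)=(\underline a)+(\det P).\tag{2.4}$$

**Lemma (2.5).** *In this situation put $M=(\underline u)$. If $x\in B$ and $xM\subseteq(\underline a)M$, then $x\in(\underline a)+M^2$.*

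*Proof.* By (2.4) we may assume $x=\lambda\det P$. Let $P^*$ be the adjugate of $P$, so that $x\underline u=\lambda P^*\underline a$. Relations on $\underline a$ have coefficients in $(\underline a)\subseteq M$, so the hypothesis forces all entries of $\lambda P^*$ into $M$.

Write $\lambda P^*=\sum_ju_jN_j$ with matrices $N_j$. Then $xE=\sum_ju_jN_jP$, where $E$ is the identity matrix. In particular $x=\sum_jx_ju_j$ for some $x_j\in B$, and the regularity of $\underline u$ gives $x_jE\equiv N_jP\pmod M$. Therefore $x_j\underline u\equiv N_j\underline a\pmod{M^2}$, and each $x_ju_j$ lies in $(\underline a)+M^2$. ∎

## 3. Proof of Theorem (1.1)(1).

In this section $A$ is unmixed and $\mathrm e(A)=2$. As in [GSa2], we compare $A$ with a finite Cohen–Macaulay extension, although the conductor need no longer be $\mathfrak m$.

When $A$ contains a field, the existence of this extension goes back to Ikeda and Huneke [H]. The mixed characteristic case is recorded as open in [T], so we give a proof. It uses André's theorem [A] that a regular local ring is a direct summand of each of its module-finite extensions. We also use the equivalent monomial theorem: the class $[1/u_1\cdots u_d]\in\mathrm H^d_{\mathfrak m}(A)$ is nonzero.

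**Proposition (3.1).** *There is a module-finite ring extension $A\subseteq B$ such that $\operatorname{depth}_AB=d$ and $\ell_A(B/\mathfrak qB)=2$.*

*Proof.* Choose a complete discrete valuation ring $V$ and a local homomorphism $V\to A$ inducing an isomorphism of residue fields. Map $R=V[[X_1,\dots,X_d]]$ to $A$ by $X_i\mapsto u_i$, and let $(A_0,\mathfrak m_0)$ be the image. Then $A$ is finite over $A_0$.

Since $A$ is unmixed, the kernel of $R\to A$ is unmixed of height one. Hence $A_0$ is a hypersurface, and $A$ is a torsion-free $A_0$-module. For $\mathfrak q_0=(\underline u)A_0$ we have
$$\ell(A_0/\mathfrak q_0)=\mathrm e_{\mathfrak q_0}(A_0)\le \mathrm e_{\mathfrak q_0}(A)=2 .$$

Suppose that $\ell(A_0/\mathfrak q_0)=1$. Then $A_0$ is regular and $A$ has rank two over it. Let $B$ be the reflexive hull of $A$ over $A_0$. It is a ring, being the intersection of the localizations of $A$ at the height one primes of $A_0$. By André's theorem $B$ is the direct sum of $A_0$ and a reflexive module of rank one. Thus $B$ is free of rank two.

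Suppose that $\ell(A_0/\mathfrak q_0)=2$. Then $\dim A/A_0<d$, so $A$ lies in the total quotient ring of $A_0$. Put
$$\mathfrak d=A_0:A,\qquad B=A_0:\mathfrak d=\mathfrak d:\mathfrak d .$$
This is a finite birational extension of $A_0$ containing $A$, so it suffices to show that it has depth $d$. We may assume $\mathfrak d\ne A_0$.

The Matlis dual of $\mathrm H^d_{\mathfrak m_0}(A_0)\to\mathrm H^d_{\mathfrak m}(A)$ is the inclusion $\mathfrak d\subseteq A_0$. The kernel of this map therefore consists of the elements killed by $\mathfrak d$. The class $[1/u_1\cdots u_d]\in \mathrm H^d_{\mathfrak m_0}(A_0)$ has annihilator $\mathfrak q_0$, and by the monomial theorem it is not in the kernel. Hence $\mathfrak d\not\subseteq\mathfrak q_0$.

Because $\mathfrak m_0^2\subseteq\mathfrak q_0$, the preimage $\mathfrak D$ of $\mathfrak d$ in $R$ contains a regular parameter $z$. As $\mathfrak d$ is divisorial, $\mathfrak D$ is unmixed of height two. So $\mathfrak D/(z)$ is a principal ideal of the regular ring $R/(z)$, and $A_0/\mathfrak d$ is Cohen–Macaulay of dimension $d-1$. Consequently $\mathfrak d$ and its dual $B$ are maximal Cohen–Macaulay modules over the Gorenstein ring $A_0$. ∎

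If $B=A$, then $A$ is Cohen–Macaulay and $I^2=QI$ by [CP]. Assume from now on that $B\ne A$, and put $M=\mathfrak mB$. Proposition (3.1) forces $M=\mathfrak qB$ and $B=A+Ay$ for some $y$. The $k$-algebra $B/M$ has dimension two, so $B$ is a finite product of Gorenstein local rings of dimension $d$.

Write $y^2=\alpha y+\beta$ with $\alpha,\beta\in A$, and put $\bar y=\alpha-y$. Then
$$B=A+A\bar y,\qquad y\bar y\in A .$$
Let $\mathfrak c=A:B=A:_Ay$. The $A/\mathfrak c$-module $B/\mathfrak c$ is free with basis $1,y$. We define two ideals of $B$:
$$N=\{c\in\mathfrak c\mid \mathfrak mc\subseteq Q\mathfrak c\},\qquad L=IB:_BM .$$
Note that $N\subseteq I$.

**Lemma (3.2).**

1. *If $p\in Q$ and either $yp\in Q$ or $\bar yp\in Q$, then $p\in Q\mathfrak c$.*
2. *$I\mathfrak c=Q\mathfrak c$ and $L\mathfrak c\subseteq N$.*
3. *$I\cap QB\subseteq Q+N$.*

*Proof.* (1) The two conditions are equivalent. Write $p=\sum a_is_i$ and $yp=\sum a_it_i$ with $s_i,t_i\in A$. Since $\underline a$ is $B$-regular, there are alternating matrices $(b_{ij})$ and $(b'_{ij})$ over $A$ with
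$$ys_i-t_i=\sum_j(b'_{ij}+yb_{ij})a_j .$$
Put $c_i=s_i-\sum_jb_{ij}a_j$. Then $yc_i\in A$, so $c_i\in\mathfrak c$, and $p=\sum a_ic_i$.

(2) For $x\in I$ and $c\in\mathfrak c$, both $xc$ and $yxc$ lie in $Q$. Apply (1) to get the first assertion. The second follows from $\mathfrak mL\mathfrak c\subseteq I\mathfrak c$.

(3) Modulo $Q$, an element of $I\cap QB$ has the form $yp$ with $p\in Q$. Since $yp\in A$, we have $p\in\mathfrak c$. Applying (1) to $bp$ for $b\in\mathfrak m$ gives $p\in N$. Hence $yp\in N$. ∎

Choose $v_1,\dots,v_n\in\mathfrak m$ that minimally generate $\mathfrak m/(Q+\mathfrak c)$. Since $B/(QB+\mathfrak c)$ is free over $A/(Q+\mathfrak c)$, the module
$$F=M/(M^2+QB+\mathfrak c)$$
is free over $B/M$ with basis $v_1,\dots,v_n$.

**Lemma (3.3).** *Given $x\in I$ and $1\le i\le n$, there is $f\in L$ such that $fv_i\equiv x$ and $fv_j\equiv0$ $(j\ne i)$ modulo $QB$.*

*Proof.* As $xM\subseteq QB$, these values define a $B$-linear map $M/QB\to F\to B/QB$. Since $B/QB$ is self-injective, this map is multiplication by some $f\in B$. Then $fM\subseteq xB+QB$. ∎

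*Proof of Theorem (1.1)(1).* We distinguish three cases.

**The case $n\ge2$.** Let $x,x'\in I$, and put $v=v_1$ and $w=v_2$. We have $QB=Q+yQ=Q+\bar yQ$. By Lemma (3.3), after changing $x$ and $x'$ by elements of $Q$, we may write
$$
\begin{aligned}
fv&=x+yp_1, & fw&=q+yp_2,\\
f'v&=q'+\bar yp_1', & f'w&=x'+\bar yp_2',
\end{aligned}
$$
where $f,f'\in L$ and $q,q',p_i,p_i'\in Q$.

Put $g=vp_2-wp_1$ and $g'=wp_1'-vp_2'$. Then $yg=wx-vq$ and $\bar yg'=vx'-wq'$ lie in $Q$. Lemma (3.2)(1) gives $g,g'\in Q\mathfrak c$. Now expand
$$xx'=(fv-yp_1)(f'w-\bar yp_2'),\qquad qq'=(fw-yp_2)(f'v-\bar yp_1')$$
and subtract. The result is
$$xx'-qq'=yf'g+\bar yfg'+y\bar y\,(p_1p_2'-p_2p_1').$$
The first two terms lie in $QL\mathfrak c\subseteq QN\subseteq QI$, and the third lies in $Q^2$. Thus $xx'\in QI$.

**The case $n=1$.** Put $v=v_1$.

**Claim (3.4).** *$IB\subseteq QB+N$.*

*Proof of Claim (3.4).* This is an inclusion of ideals of $B$, so we may replace $B$ by one of its local factors. Extract a minimal system of generators of $M$ from the $a_i$, the elements of $\mathfrak c$, and $v$. It has $d$ members, and it contains $v$ because $F$ is free of rank one. After renumbering it is a regular sequence
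$$a_1,\dots,a_t,\ c_{t+1},\dots,c_{d-1},\ v\qquad(c_j\in\mathfrak c).$$

Put $\mathfrak b=(c_{t+1},\dots,c_{d-1})B$. Subtracting combinations of $a_1,\dots,a_t$ from the other $a_i$, we get $QB=(a_1,\dots,a_t)B+Q'$, where $Q'=(a'_{t+1},\dots,a_d')B\subseteq\mathfrak b+vB$. The matrix $P$ of (2.4) can then be taken block diagonal, and Cramer's rule gives $v\det P\in Q'$.

Let $x\in IB$. By (2.4), after changing $x$ modulo $QB$ we have $xv\in Q'$. Using (2.1) and the regularity of the generators of $QB$, we get
$$xv\in Q'\cap QM=Q'M\subseteq Q\mathfrak b+vQB .$$
After a second change modulo $QB$ we therefore have $xv\in Q\mathfrak b$. Since $v$ is regular modulo $\mathfrak b$, it follows that $x\in\mathfrak b\subseteq\mathfrak c$. Finally $xM=xQB+x\mathfrak c+xvB\subseteq Q\mathfrak c$ by Lemma (3.2)(2). Thus $x\in N$. ∎

By Claim (3.4) and Lemma (3.2)(3), $I=Q+N$. Given $x\in I$, choose $f\in L$ with $x\equiv fv\pmod{QB}$. Then
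$$xN\subseteq fvN+QN\subseteq QL\mathfrak c+QN=QN .$$
Hence $I^2=QI$.

**The case $n=0$.** Here $\mathfrak m=Q+\mathfrak c$. Let $x\in I$. By (2.1) and Lemma (2.5), $x=x_0+x_1$ with $x_0\in QB$ and $x_1\in\mathfrak c^2$. Since $x_1\in IB\cap\mathfrak c$, we have $x_1\mathfrak m=x_1Q+x_1\mathfrak c\subseteq Q\mathfrak c$. So $x_1\in N$ and $x_0\in I\cap QB$.

Lemma (3.2)(3) again gives $I=Q+N$. Hence $x_0I\subseteq QI+QN=QI$. Moreover $\mathfrak c\,(Q_i:a_i)\subseteq\mathfrak c\,QB\subseteq Q$, so Lemma (2.3) gives $x_1I\subseteq QI$. This completes the proof. ∎

## 4. Proofs of Theorem (1.2) and Theorem (1.1)(2), (3).

In this section $A$ is Buchsbaum. Put $e=\mathrm e(A)$ and $h^i=\ell_A(\mathrm H^i_{\mathfrak m}(A))$ for $i<d$. Let $S$ be the socle of $\mathrm H^d_{\mathfrak m}(A)$, so that $\dim_kS=\mathrm s(A)$. We use the following known facts.

**(a)** The quotient of $A$ by part of a system of parameters is Buchsbaum, and $\mathfrak m\mathrm H^i_{\mathfrak m}(A)=0$ for $i<d$. Further,
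$$Q_i:a_i=Q_i:\mathfrak m,\qquad Q\cap\mathrm H^0_{\mathfrak m}(A)=0,\qquad (a_1,\dots,a_t)\cap Q^2=(a_1,\dots,a_t)Q,$$
and $\ell_A(A/\mathfrak q)=e+\sum_{i<d}\binom{d-1}ih^i$. See [SV] and [GSa1, (2.7)].

**(b)** The ideal $\Sigma=\Sigma(Q)=Q+\sum_i(Q_i:a_i)$ is the kernel of the map $A\to\mathrm H^d_{\mathfrak m}(A)$, $y\mapsto[y/a_1\cdots a_d]$, and $\ell_A(\Sigma/Q)=\sum_{i<d}\binom dih^i$. See [G], and also [MQ, Lemma 3.3].

**(c)** $\mathrm r(A)=\mathrm s(A)+\sum_{i<d}\binom dih^i$ [GSu, Theorem (2.5)].

In particular $\Sigma\subseteq I\subseteq \mathfrak m$. Applied to $\mathfrak q$, facts (a) and (b) give Goto's inequality
$$1\le\ell_A(A/\Sigma(\mathfrak q))=e-\sum_{i=1}^{d-1}\binom{d-1}{i-1}h^i.\tag{4.1}$$
Put $J=\mathfrak m\cap(\Sigma:\mathfrak m)$. Then $I\subseteq J$, and $J/\Sigma$ embeds in $S$ by (b).

**Lemma (4.2).** *We have $IJ=QJ$ and $\Sigma I=QI$. Moreover, $I^2=QI$ if $I\subseteq\Sigma+\mathfrak m^2$.*

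*Proof.* Let $x\in I$ and $y\in J$, and write $xy=\sum a_ic_i$ with $c_i\in\mathfrak m$. For $b\in\mathfrak m$, (2.1) gives $bxy\in Q\mathfrak my\subseteq Q\Sigma$. All relations on $\underline a$ have coefficients in $\Sigma$, so $bc_i\in\Sigma$. Hence $c_i\in J$, which proves the first equality.

For the second it suffices, by symmetry, to show that $xy\in QI$ for $x\in I$ and $y\in Q_d:\mathfrak m$. If $d=1$, then $xy=0$. Let $d\ge2$. For $i<d$ the ring $A_i=A/(a_j\mid j\ne i,d)$ is Buchsbaum of dimension two. By prime avoidance, choose generators $b_1,\dots,b_m$ of $\mathfrak m$ any two of which form a system of parameters in every $A_i$.

Write $b_sy=\sum_{i<d}a_i\psi_{is}$. Here $\psi_{is}\in\mathfrak m$, because $b_sy\in\mathfrak mQ$. For $s\neq t$, the image of $b_t\psi_{is}-b_s\psi_{it}$ in $A_i$ is killed by $a_i$. It therefore lies in $\mathrm H^0_{\mathfrak m}(A_i)\cap(b_s,b_t)A_i=0$.

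Now write $x=\sum_sx_sb_s$ and put $z_i=\sum_sx_s\psi_{is}$. Then $xy=\sum a_iz_i$, and $b_tz_i\equiv x\psi_{it}\equiv0\pmod Q$ for all $t$. So $z_i\in I$.

Finally, if $I\subseteq\Sigma+\mathfrak m^2$, then $I=\Sigma+(I\cap\mathfrak m^2)$, and Lemma (2.3) applies with $\mathfrak c=\mathfrak m$. ∎

**Proposition (4.3).** *Suppose that $h^i=0$ for $2\le i<d$. Then $\mathrm s(A)\le e-1$ or $I^2=QI$.*

*Proof.* Let $\bar A=A/\mathrm H^0_{\mathfrak m}(A)$. Put $B=\bar A$ if $d=1$, and let $B=\varinjlim\operatorname{Hom}_A(\mathfrak m^n,A)$ be the ideal transform if $d\ge2$. Then $B$ is a finite $A$-algebra of depth $d$, with $\mathfrak mB=\mathfrak m\bar A$ and $\mathrm H^d_{\mathfrak m}(B)=\mathrm H^d_{\mathfrak m}(A)$. Hence
$$S\cong(\mathfrak qB:_B\mathfrak m)/\mathfrak qB,\qquad \ell_A(B/\mathfrak qB)=e .$$
If $\mathfrak mB\ne\mathfrak qB$, it follows that $\mathrm s(A)\le e-1$.

If $\mathfrak mB=\mathfrak qB$, Lemma (2.5) gives $I\bar A\subseteq QB+\mathfrak m^2\bar A$. The preimage of $QB$ in $A$ is $\Sigma$, because $B/QB$ embeds in $\mathrm H^d_{\mathfrak m}(B)$. So $I\subseteq\Sigma+\mathfrak m^2$, and Lemma (4.2) applies. ∎

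For a sequence $\underline b$ generating an $\mathfrak m$-primary ideal, the tensor product of the Koszul and Čech complexes gives a spectral sequence
$$E_2^{pq}=\mathrm H^p(\underline b;\mathrm H^q_{\mathfrak m}(A))\Longrightarrow\mathrm H^{p+q}(\underline b;A).\tag{4.4}$$
It is natural for the maps of Koszul complexes obtained by expressing one sequence in terms of another. For a system of parameters, its edge map in degree $d$ is, up to sign, induced by the map in (b).

*Proof of Theorem (1.2).* (1) Lemmas (2.2) and (4.2) give $\mathrm r_Q(I)\le\ell_A(J/I)+1$. By (b) and (c),
$$\ell_A(J/I)\le\mathrm s(A)-\ell_A(I/\Sigma)=\mathrm r(A)-\ell_A(I/Q).$$
This proves the second bound, and also the first when $I\ne\Sigma$. If $I=\Sigma$, then $\mathrm r_Q(I)\le1\le\mathrm s(A)$ by Lemma (4.2).

(2) The bound follows from (1) and Proposition (4.3). If $h^i\ne0$ for some $2\le i<d$, then $d\ge3$, and (4.1) gives $e\ge1+\binom{d-1}{i-1}\ge d$.

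(3) By (2) we may assume $3\le d\le e$. Take $\underline b=\underline u$ in (4.4). Then $S\subseteq E_2^{0,d}$ and $E_\infty^{0,d}\cong A/\Sigma(\mathfrak q)$. The differentials leaving this position land in subquotients of the modules $E_2^{d+1-i,i}$, which have length $\binom d{i-1}h^i$. Together with (4.1), this gives
$$\mathrm s(A)\le e+\sum_{i=2}^{d-1}\binom{d-1}{i-2}h^i.\tag{4.5}$$
In this range $\binom{d-1}{i-2}\le\frac{d-2}2\binom{d-1}{i-1}$. Using (4.1) again, we get
$$\mathrm s(A)\le e+\tfrac12(e-2)(e-1)=\tbinom e2+1 .$$
Now apply (1). ∎

Theorem (1.1)(2) is the case $e=2$ of Theorem (1.2)(2). For multiplicity three we need one more lemma.

**Lemma (4.6).** *Let $z=\sum_ia_iw_i\in I^2$ with $w_i\in J$. If the classes of the $w_i$ span a subspace of $J/I$ of dimension at most $t=\operatorname{depth}A$, then $z\in QI$. In particular, $I^2=QI$ if $\ell_A(J/I)\le t$.*

*Proof.* After an invertible change of the generators of $Q$, we may assume that $w_i\in I$ for $i>t$. For $b\in\mathfrak m$, (2.1) and (a) give
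$$\sum_{i\le t}a_ibw_i\in(a_1,\dots,a_t)\cap Q^2=(a_1,\dots,a_t)Q .$$
The sequence $a_1,\dots,a_t$ is regular, since $A$ is Buchsbaum of depth $t$. Hence $bw_i\in Q$, and $w_i\in I$ for all $i$. ∎

*Proof of Theorem (1.1)(3).* Suppose that $I^2\ne QI$. Then $I\ne\Sigma$, and Lemma (4.6) gives
$$\operatorname{depth}A<\ell_A(J/I)\le\mathrm s(A)-1.\tag{4.7}$$
Thus $\mathrm s(A)\ge3$, and Proposition (4.3) shows that $h^i\ne0$ for some $2\le i<d$. By (4.1) we must have
$$d=3,\qquad h^0=h^1=0,\qquad h^2=1,\qquad \Sigma(\mathfrak q)=\mathfrak m .$$
Hence $\mathfrak m^2=\mathfrak q\mathfrak m$ by (2.1), and $\ell_A(\mathfrak m/\mathfrak q)=3$ by (b). So $\dim_k\mathfrak m/\mathfrak m^2=6$. Also $\mathrm s(A)\le4$ by (4.5), so (4.7) yields $\ell_A(J/I)=3$ and $J/\Sigma=S$.

Choose $z=\sum a_iw_i\in I^2\setminus QI$ with $w_i\in J$. By Lemma (4.6), the $w_i$ form a basis of $J/I$. For $b\in\mathfrak m$, the vector $(bw_i)_i$ lies in the kernel of $(A/Q)^3\to Q/Q^2$. This kernel is a quotient of $\mathrm H_1(\underline a;A)\cong\mathrm H^2(\underline a;A)$, which is isomorphic to $k$ by (4.4). Therefore the ideal $\mathfrak n=Q:J$ satisfies $\ell_A(\mathfrak m/\mathfrak n)\le1$.

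In the present case (4.4) gives natural exact sequences
$$\mathrm H^3(\underline b;A)\longrightarrow 0:_{\mathrm H^3_{\mathfrak m}(A)}(\underline b)\longrightarrow\mathrm H^2(\underline b;k).$$
Taking for $\underline b$ a minimal system of generators of $\mathfrak m$, we attach to each $\eta\in S$ an alternating form $\omega_\eta$ on $\mathfrak m/\mathfrak m^2$, which depends linearly on $\eta$. For arbitrary $\underline b$, naturality shows that $\eta$ comes from $\mathrm H^3(\underline b;A)$ if and only if $\omega_\eta$ vanishes on the span of $\underline b$.

**Claim (4.8).** *Let $\underline a$ be any system of parameters. Let $\eta=[y/a_1a_2a_3]\in S$ and $b\in\mathfrak m$. Then $by\in(\underline a)$ if and only if $\omega_\eta(a_i,b)=0$ for all $i$.*

*Proof of Claim (4.8).* Since $\eta$ comes from $\mathrm H^3(\underline a;A)$, we have $\omega_\eta(a_i,a_j)=0$. So the second condition says that $\eta$ comes from $\mathrm H^3(\underline a,b;A)$. The image of this module in $\mathrm H^3(\underline a;A)=A/(\underline a)$ is $((\underline a):b)/(\underline a)$. The claim now follows from (b), because $\Sigma((\underline a))\subseteq(\underline a):b$. ∎

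Apply the claim to $\underline u$ and $\eta_0=[1/u_1u_2u_3]$, which lies in $S$ because $\Sigma(\mathfrak q)=\mathfrak m$. It shows that the three-dimensional subspace $\mathfrak q/\mathfrak m^2$ is its own orthogonal for $\omega_{\eta_0}$. As $\dim_k\mathfrak m/\mathfrak m^2=6$, the form $\omega_{\eta_0}$ is nondegenerate.

Since $\eta_0\in J/\Sigma$ and $\mathfrak nJ\subseteq Q$, the claim also gives $\omega_{\eta_0}(Q,\mathfrak n)=0$. Hence $Q\subseteq(a)+\mathfrak m^2$ for some $a\in Q$. Write $\mathfrak m=\mathfrak n+(b)$. By the claim, $I/\Sigma$ is the kernel of the single linear form $\eta\mapsto\omega_\eta(a,b)$ on $J/\Sigma$. This contradicts $\ell_A(J/I)=3$. ∎

## 5. Examples.

Let $k$ be any field. The graded rings below are to be localized at their graded maximal ideals. The first construction is a variant of the one-dimensional examples of [GSa1, Section 4].

Fix $m\ge3$. Let $D$ be the subalgebra of $k[a,z]/(z^m)$ generated by $x_i=az^i$ $(0\le i<m)$, with $\deg a=1$ and $\deg z=0$. It is Cohen–Macaulay of dimension one, multiplicity $m$, and type $m-1$.

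Put $C=D\oplus kh$, where $\deg h=2$ and $hC_+=0$. Multiply the monomials of $D$ as before, except that
$$x_i\cdot x_i=a^2z^{2i}+h\qquad(2\le i<m).$$
This multiplication is associative, since products of three elements of positive degree are computed in $D$.

For $Q=x_0C$ and $j\ge2$ we have $(\sum_i c_ix_i)x_j\equiv c_jh\pmod Q$. It follows that $I=(x_0,x_1,h)$. The image in $D$ of $[QI^{m-2}]_{m-1}$ is spanned by the $a^{m-1}z^i$ with $i\le m-2$. Thus
$$x_1^{m-1}\notin QI^{m-2}.\tag{5.1}$$

**Example (5.2).** *For all $d\ge1$ and $e\ge3$ there is a Buchsbaum ring $A$ of dimension $d$ and multiplicity $e$, with $h^i=0$ for $0<i<d$, which has a parameter ideal $Q$ such that*
$$\mathrm r_Q(I)=e-1=\mathrm s(A)=\mathrm r(A)-\ell_A(I/Q)+1 .$$

*Proof.* Take $m=e$, $A=C[t_2,\dots,t_d]/(ht_2,\dots,ht_d)$, and $Q=(x_0,t_2,\dots,t_d)$. The ring $A/kh=D[t_2,\dots,t_d]$ is Cohen–Macaulay. Hence the colength of every parameter ideal of $A$ exceeds its multiplicity by one, and $A$ is Buchsbaum. We have $\mathrm s(A)=e-1$, $\mathrm r(A)=e$, and $\ell_A(I/Q)=2$. Reducing modulo the $t_i$ and using (5.1) gives $\mathrm r_Q(I)\ge e-1$. Theorem (1.2) gives equality. ∎

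**Example (5.3).** *For each $d\ge1$, the numbers $\mathrm r_Q(I)$ are unbounded on the class of local rings of dimension $d$, depth $d-1$, and multiplicity two.*

*Proof.* Let $\mathfrak a\subseteq C$ be the ideal spanned by the $a^nz^i$ with $n\ge m$ and $i\ge2$. Then $C/\mathfrak a$ has dimension one, depth zero, and multiplicity two. It agrees with $C$ in degrees at most $m-1$, so the degree one part of $I$ is unchanged and (5.1) still holds. Take $A=(C/\mathfrak a)[t_2,\dots,t_d]$ and $Q=(x_0,t_2,\dots,t_d)$. Then $\mathrm r_Q(I)\ge m-1$. ∎

The last example shows that unmixedness alone is not enough once the multiplicity exceeds two, even for the bound $e-1$.

**Example (5.4).** *For every $e\ge3$ there is an unmixed local ring of dimension two and multiplicity $e$ which has a parameter ideal $Q$ with $\mathrm r_Q(I)\ge2e-3$.*

*Proof.* Let $T=k[u,v]$ and $\Gamma=k[u^{\pm1},v^{\pm1}][\varepsilon]/(\varepsilon^e)$, where $\deg u=\deg v=1$ and $\deg\varepsilon=0$. Let $W$ be the $k$-span of
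$$p_j=\varepsilon^ju\quad(0\le j\le e-2),\qquad q_j=\varepsilon^jv\quad(0\le j\le e-3),$$
$$q_{e-2}=\varepsilon^{e-2}v-\varepsilon^{e-1}\frac{u^2}v,\qquad p_{e-1}=\varepsilon^{e-1}\frac{u^5}{v^4},\qquad q_{e-1}=\varepsilon^{e-1}\frac{u^4}{v^3}.$$
The ring $A=k[W]$ is a finite torsion-free $T$-module of rank $e$. It is therefore unmixed of dimension two and multiplicity $e$.

Put $a=u^2$, $b=v^2-\varepsilon u^2$, $x=uv$, and $Q=(a,b)A$. Then $x\in I$, because
$$
\begin{aligned}
xp_j&=aq_j, & xq_j&=bp_j+ap_{j+1}\quad(j\le e-3),\\
xp_{e-2}&=aq_{e-2}+bq_{e-1}, & xq_{e-2}&=bp_{e-2},\\
xp_{e-1}&=aq_{e-1}, & xq_{e-1}&=bp_{e-1}.
\end{aligned}
$$
By (2.1), $I$ has no nonzero element of degree one. We claim that
$$I_2\subseteq ka+kb+kx+\varepsilon^{e-1}\Gamma.\tag{5.5}$$

Otherwise some $w\in I_2$ satisfies $w\equiv\varepsilon^jg\pmod{\varepsilon^{j+1}}$, with $1\le j\le e-2$ and $0\ne g\in T_2$. Then $\varepsilon^{e-1}gu=wp_{e-1-j}$ lies in $aW+bW$. For each $i$, the elements $ap_i,aq_i,bp_i,bq_i$ of $\varepsilon^i\Gamma$ are linearly independent modulo $\varepsilon^{i+1}$. Hence
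$$(aW+bW)\cap\varepsilon^{e-1}\Gamma=\varepsilon^{e-1}(u/v)^4T_3 .$$
This is a contradiction, since $T_3\cap(u/v)^4T_3=0$. So (5.5) holds.

Suppose now that $I^n=QI^{n-1}$. Looking in degree $2n$ and using (5.5), we find a form $G(X,Y,Z)$ of degree $n$, monic in $Z$, with $G(a,b,x)\in\varepsilon^{e-1}\Gamma$. Write $G=(Z^2-XY)^jG'$ with $G'$ not divisible by $Z^2-XY$. Since $x^2-ab=\varepsilon u^4$ and $G'(u^2,v^2,uv)\ne0$, we get $j\ge e-1$. Thus $n\ge2e-2$. ∎
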